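\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Short proofs of semi-global existence and of connecting orbits\\ for nonconservative Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jaquette, Lessard and Takayasu proved that solutions of $-iu_t=\triangle u+u^pf(u)$ on a torus which start near a constant exist and decay in at least one direction of time. We derive this theorem, under weaker hypotheses, from one scalar differential inequality. The open set of homoclinic orbits and the absence of analytic conserved quantities follow. For the quadratic equation the same method gives heteroclinic orbits between zero and a continuum of unstable equilibria. Such orbits were known only through computer-assisted proofs. Here a polynomial of degree four replaces both the validated unstable manifold and the rigorous integrator, and the arithmetic can be checked with a pocket calculator. The heteroclinic orbits are obtained for the first of the two known equilibrium profiles and its small complex translates. For the second profile we prove only existence and instability.
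\end{abstract}

\bigskip
\centerline{{\bf AMS subject classifications}}
\medskip
\centerline{35B40, 35Q55, 37C29, 33E05}

\section{Introduction}

Let $p\ge2$ be an integer, and let $f:\C\to\C$ be real analytic with $f(0)\ne0$. We study the nonlinear Schr\"odinger equation
\begin{equation}\label{eq:NLS}
-iu_t=\triangle u+u^pf(u)
\end{equation}
on a torus $\T^d=\prod_j\R/\frac{2\pi}{\omega_j}\Z$, together with its special case
\begin{equation}\label{eq:quad}
-iu_t=u_{xx}+u^2 .
\end{equation}
Jaquette, Lessard and Takayasu \cite{JLT} proved a semi-global existence theorem for \eqref{eq:NLS} and deduced that the equation has no analytic conservation law. With computer assistance they also found equilibria of \eqref{eq:quad} and orbits joining them to zero. We give shorter proofs, which use no result of \cite{JLT}. Remark \ref{rem:scope} describes the one respect in which we obtain less.

\begin{definition}
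For $\nu\ge1$, the Wiener algebra $A_\nu$ consists of the functions on $\T^d$ for which
\[
\|u\|=\sum_{k\in\Z^d}|\hat u(k)|\,\nu^{|k_1|+\dots+|k_d|}
\]
is finite. A \emph{solution} is a continuous curve in $A_\nu$ satisfying Duhamel's formula. The complex conjugate of $u$ is written $u^*$.
\end{definition}

\begin{theorem}\label{thm:main}
Fix $d\ge1$, $\nu\ge1$, a sign $\pm$, and $z_0\in\C$ with $\pm\im\big(f(0)z_0^{p-1}\big)\ge0$. Let $u$ solve \eqref{eq:NLS}, and let $\zeta$ solve $\dot\zeta=i\zeta^pf(\zeta)$ with $\zeta(0)=z_0$.
\begin{enumerate}
\item[(a)] Suppose that $f\equiv1$ and $\|u(0)-z_0\|<c_p|z_0|$, where $c_p=\big(1+\frac\pi2\frac{2^p-p-1}{p-1}\big)^{-1}$. Then $u$ exists for all $\pm t\ge0$, and for these times
\[
\Big|\frac{\zeta(t)}{z_0}\Big|^{2(p-1)}\le\frac1{1+t^2|(p-1)z_0^{p-1}|^2},
\qquad
\|u(t)-\zeta(t)\|\le|z_0|\,\Big|\frac{\zeta(t)}{z_0}\Big|^p .
\]
\item[(b)] For general $f$ there is $\delta\in(0,1)$, depending only on $p$ and $f$, with the following property. If $|z_0|<\delta$ and $\|u(0)-z_0\|<\delta|z_0|$, then $u$ exists for all $\pm t\ge0$, and as $t\to\pm\infty$
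\[
\zeta(t)=O\big(|t|^{-1/(p-1)}\big),\qquad \|u(t)-\zeta(t)\|=O\big(|t|^{-p/(p-1)}\big).
\]
\end{enumerate}
\end{theorem}

Every $z_0$ satisfies the sign condition for at least one sign. Part (a) contains \cite[Theorem 1.3]{JLT}, which has the smaller constant $\exp\big(-\frac\pi2\frac{2^p-p-1}{p-1}\big)$. Part (b) contains \cite[Theorem 1.4]{JLT}, which assumes $\|u(0)-z_0\|<\delta|z_0|^{p-1}$. From \cite{JLT} we keep the idea of measuring $u-\zeta$ in units of $|\zeta|^p$. Their analysis of $\zeta$ in polar coordinates, sector by sector, is replaced by one integration of $\zeta^{1-p}$. This is the familiar coordinate of the Leau--Fatou flower theorem \cite[\S10]{Mi}. We then recover \cite[Theorems 1.5 and 1.6]{JLT}.

\begin{corollary}\label{cor:hom}
For each $\nu\ge1$, a nonempty open set of data in $A_\nu$ gives solutions of \eqref{eq:NLS} that tend to $0$ in both directions of time. If $C^\omega(\T^d,\C)$ embeds continuously and densely in a Banach space $X$, then every real-analytic $F:X\to\R$ that is monotone along solutions is constant.
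\end{corollary}

We turn to \eqref{eq:quad}, which has the symmetries
\begin{equation}\label{eq:sym}
u(t,x)\mapsto \kappa^2u(\kappa^2t,\kappa x),\qquad u(t,x)\mapsto u(-t,x)^*,\qquad u(t,x)\mapsto u(t,x+x_0)
\end{equation}
for real $\kappa\neq0$ and $x_0$. We work on $\R/2\pi\Z$. Taking $\kappa=2\pi n$ with $n=1,2,\dots$ turns each equilibrium or orbit below into an infinite family on $\R/\Z$, the circle used in \cite{JLT}.

Two families of unstable equilibria are obtained by computer in \cite[Theorem 1.7]{JLT}. They are now known to be Weierstrass functions; see Fiedler and Stuke \cite{FS} and Jaquette \cite{Ja}. The linearization is therefore a Lam\'e operator, and instability can be read off from the classical Lam\'e polynomials \cite[Chapter XXIII]{WW}.

\begin{theorem}\label{thm:eq}
Let $\wp$ have periods $2\pi$ and $2\pi\tau$. Denote the function $-6\wp(x+\pi\tau)$ by $U$ when $\tau=\frac12+\frac{\sqrt3}2i$, and by $\widetilde U$ when $\tau=\frac12+\frac{i}{2\sqrt3}$. Then $U$ and $\widetilde U$ are analytic, spectrally unstable equilibria of \eqref{eq:quad}, not related by the symmetries \eqref{eq:sym}.
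\end{theorem}

\begin{theorem}\label{thm:het}
There is $\eta_0>0$ such that the functions $U(\cdot+i\eta)$, $0\le\eta<\eta_0$, are analytic, spectrally unstable equilibria of \eqref{eq:quad}, no two of them related by \eqref{eq:sym}. If $u$ is one of them, or an image of one under \eqref{eq:sym}, then \eqref{eq:quad} has solutions $u_a$ and $u_b$, analytic in $x$, with
\[
u_a(-\infty)=u,\qquad u_a(+\infty)=0,\qquad u_b(-\infty)=0,\qquad u_b(+\infty)=u .
\]
The convergence to $u$ is exponential, and the convergence to $0$ has rate $1/|t|$.
\end{theorem}

The only earlier constructions of such orbits that we know of are the computer-assisted ones in \cite[Theorem 1.9]{JLT} and \cite{JLT2}. The cheapest orbit in \cite{JLT} needs Newton--Kantorovich proofs for the eigenpair and for $28\times151$ Fourier--Taylor coefficients, followed by twenty steps of a validated integrator. We also follow an unstable manifold into the basin of zero, but two changes remove almost all of the computation. First, Proposition \ref{prop:basin} gives a much larger explicit part of the basin. Second, we model the flow on the manifold by a quadratic vector field instead of a linear one, as the parameterization method \cite{CFL} permits. A chart of degree four then reaches the basin, with no time stepping. Its error is controlled by the lemma that proves Theorem \ref{thm:main}. What is left is arithmetic with nineteen tabulated complex numbers.

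\begin{remark}[Scope]\label{rem:scope}
Theorems 1.7 and 1.9 of \cite{JLT} assert that there are two families of unstable equilibria, each joined to zero in both directions. Theorem \ref{thm:het} gives a continuum of such families, but all are complex translates of one profile. The proof in \cite{JLT} treats two particular profiles, $u^i_1$ and $u^{ii}_1$. The reported eigenvalues of the first \cite{JLT2} match those of $U$, and the reported amplitude of the second matches that of $\widetilde U$. We do \emph{not} obtain the connecting orbits of $\widetilde U$. For that profile the computer-assisted proof is still needed.
\end{remark}

Section \ref{sec:semi} proves Theorem \ref{thm:main} and Corollary \ref{cor:hom}. Section \ref{sec:man} proves Theorem \ref{thm:eq} and builds the chart, and Section \ref{sec:het} proves Theorem \ref{thm:het}. Section \ref{sec:open} lists open questions. The numerical values are in Appendix \ref{app}.

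\section{Semi-global existence near constants}\label{sec:semi}

The space $A_\nu$ is a Banach algebra with isometric conjugation. The power series of $f$ in $u$ and $u^*$ therefore defines a map with Lipschitz constant $\ell$ on a ball $\|u\|\le r$, where $r$ and $\ell$ depend only on $f$. If $f\equiv1$, then $\ell=0$ and $r$ is arbitrary. The group $e^{it\triangle}$ is strongly continuous and isometric on $A_\nu$. By Picard iteration, solutions exist locally, are unique, and can be continued as long as they stay in a ball of radius less than $r$.

Our only analytic tool is a standard logarithmic norm estimate (see \cite{So}). We write $D^+$ for the upper right derivative.

\begin{lemma}\label{lem:log}
Let $w_t=i\triangle w+c(t)w+g(t)$, where $c(t)\in\C$ and $g(t)\in A_\nu$ are continuous. Then
\[
D^+\|w\|\le(\re c)\|w\|+\|g\| .
\]
\end{lemma}

\begin{proof}
Duhamel's formula gives $w(t+h)=e^{ih\triangle}\big((1+hc(t))w(t)+hg(t)\big)+o(h)$. Take norms, and use $|1+hc|=1+h\re c+o(h)$.
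\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $u(-t)^*$ solves \eqref{eq:NLS} with $f(z^*)^*$ in place of $f(z)$, so it suffices to treat the sign $+$. The hypotheses force $z_0\ne0$, so $\zeta$ never vanishes. Put
\[
n=p-1,\qquad M=2^p-p-1,\qquad w=u-\zeta,\qquad y=|z_0|^n\,\frac{\|w\|}{|\zeta|^p}.
\]
Subtracting the equations for $u$ and $\zeta$ gives
\[
w_t=i\triangle w+p\,\frac{\dot\zeta}{\zeta}\,w+if(\zeta)\sum_{m=2}^p\binom pm\zeta^{p-m}w^m+iu^p\big(f(u)-f(\zeta)\big).
\]
Apply Lemma \ref{lem:log} with $c=p\dot\zeta/\zeta$, whose real part is the logarithmic derivative of $|\zeta|^p$. As long as $\|w\|\le|\zeta|\le r/2$, we obtain
\begin{equation}\label{eq:key}
D^+y\le M|f(\zeta)|\,\frac{|\zeta|^{2n}}{|z_0|^n}\,y^2+2^p\ell\,|\zeta|^p\,y .
\end{equation}
Moreover, integrating $(\zeta^{-n})'=-inf(\zeta)$ gives
\begin{equation}\label{eq:zeta}
\Big(\frac{z_0}{\zeta(t)}\Big)^n=1-inz_0^n\int_0^tf(\zeta(t'))\,dt' .
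\end{equation}
With $s=n|f(0)z_0^n|\,t$, the sign condition says that $|1-inz_0^nf(0)t|\ge\sqrt{1+s^2}$ for $t\ge0$.

(a) Here \eqref{eq:zeta} gives $|\zeta/z_0|^{2n}\le(1+s^2)^{-1}$, which is the first estimate. Hence the coefficient of $y^2$ in \eqref{eq:key} has integral at most $\pi M/2n$ over $[0,\infty)$. While $y\le1$ we have $\|w\|\le|\zeta|$, so \eqref{eq:key} holds with $\ell=0$. Since $y(0)<c_p$, it yields
\[
y(t)\le\frac{y(0)}{1-\frac{\pi M}{2n}y(0)}<1 .
\]
Thus $u$ exists and $y<1$ for all $t\ge0$. This is the second estimate.

(b) Decrease $r$ so that $\ell r\le|f(0)|/4$, and let $\delta\le\min(r,1)/4$. While $|\zeta|\le r$, formula \eqref{eq:zeta} gives
\[
|z_0/\zeta|^n\ge\sqrt{1+s^2}-\tfrac14s\ge\tfrac34\sqrt{1+s^2}.
\]
In particular $|\zeta|\le\frac43|z_0|\le r/3$, so this bound holds for all $t\ge0$. Since $p/n>1$, it implies
\[
\int_0^\infty\frac{|\zeta|^{2n}}{|z_0|^n}\,dt\le C,\qquad\int_0^\infty|\zeta|^p\,dt\le C|z_0|\le C\delta,
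\]
where the constants $C$ depend only on $p$ and $f$. While $y\le2\delta$ we have $\|w\|\le\frac83\delta|\zeta|\le|\zeta|$, and \eqref{eq:key} gives $y\le y(0)e^{C\delta}<\delta e^{C\delta}$. Choose $\delta$ so that $e^{C\delta}<2$. Then $u$ exists and $y<2\delta$ for all $t\ge0$, and both rates follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hom}]
Choose $z_0$ with $0<|z_0|<\delta$ and $f(0)z_0^{p-1}$ real. Theorem \ref{thm:main}(b) applies with both signs on the ball $\|u(0)-z_0\|<\delta|z_0|$. For the second claim we argue as in \cite{JLT}. Let $\nu>1$. Along an orbit starting in that ball, $F$ is monotone and tends to $F(0)$ at both ends. So $F=F(0)$ on the ball, and by analyticity on all of $A_\nu$. The union of these spaces is $C^\omega(\T^d,\C)$, which is dense in $X$.
\end{proof}

For the quadratic equation we can keep track of the argument of $z_0$.

\begin{proposition}\label{prop:basin}
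Let $z_0=|z_0|(\sin\alpha+i\cos\alpha)$ with $0<\alpha<\pi$. If $\|u(0)-z_0\|<(\re z_0)/\alpha$, then the solution of \eqref{eq:quad} exists for all $t\ge0$, and $\|u(t)-i/t\|=O(t^{-2})$ as $t\to\infty$.
\end{proposition}

\begin{proof}
For $p=2$ and $f\equiv1$, inequality \eqref{eq:key} reads $D^+y\le|z_0|^{-1}|\zeta|^2y^2$, and it needs no restriction on $w$. Since $\zeta=z_0/(1-iz_0t)$,
\[
\int_0^\infty\frac{|\zeta|^2}{|z_0|}\,dt=\int_0^\infty\frac{ds}{1+2s\cos\alpha+s^2}=\frac\alpha{\sin\alpha}.
\]
By hypothesis $y(0)<(\sin\alpha)/\alpha$, so $y$ stays bounded.
\end{proof}

\section{The equilibria and an approximate unstable manifold}\label{sec:man}

We write an even function as $v=\sum_{k\ge0}[v]_k\cos kx$, so that $\|v\|=\sum_k|[v]_k|\nu^k$.

\subsection{The equilibria}

We use the following classical facts \cite[\S\S22.11, 23.6, 23.8]{DLMF}. Let $\wp$ have periods $2\pi$ and $2\pi\tau$, and put $q=e^{i\pi\tau}$ and $e_1=\wp(\pi)$. For real $x$,
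\begin{equation}\label{eq:series}
-6\wp(x+\pi\tau)=\frac12+12\sum_{k\ge1}\frac{k\,(q^k\cos kx-q^{2k})}{1-q^{2k}},
\qquad
e_1=\frac16+4\sum_{k\text{ odd}}\frac{kq^{2k}}{1-q^{2k}} .
\end{equation}
Also $\wp(x+\pi\tau)-e_1=s(x)^2$, where $s$ is a constant multiple of the normalized Jacobi function $\operatorname{dn}$,
\[
S(x)=1+4\sum_{k\ge1}\frac{q^k}{1+q^{2k}}\cos kx .
\]

\begin{proof}[Proof of Theorem \ref{thm:eq}]
Both lattices are hexagonal and invariant under conjugation. Hence the invariant $g_2$ vanishes, $e_1$ is real and nonzero, and
\[
(\wp')^2=4(\wp^3-e_1^3),\qquad\wp''=6\wp^2 .
\]
The second identity shows that $-6\wp(x+\pi\tau)$ is an equilibrium. It has no real poles. The first identity gives $(s')^2=s^4+3e_1s^2+3e_1^2$, and so $s''=2s^3+3e_1s$.

The linearization of \eqref{eq:quad} is $v_t=iLv$ with $L=\partial_x^2-12(s^2+e_1)$. The formulas for $s'$ and $s''$ give
\[
Ls=-10s^3-9e_1s,\qquad Ls^3=15e_1s^3+18e_1^2s .
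\]
On the span of $s$ and $s^3$, the eigenvalues of $L$ are therefore $B=(3\pm6i)e_1$. The eigenfunctions are $10s^3+(15e_1-B)s=5s''-Bs$, which we normalize to
\begin{equation}\label{eq:phi}
\phi=S-\frac5BS''=1+4\sum_{k\ge1}\Big(1+\frac{5k^2}B\Big)\frac{q^k}{1+q^{2k}}\cos kx .
\end{equation}
One of the two numbers $iB$ has real part $6|e_1|>0$, which proves instability. Finally, $U$ and $\widetilde U$ both have least period $2\pi$, and their first cosine coefficients have different moduli $12|q|/(1+|q|^2)$. So they are not related by \eqref{eq:sym}.
\end{proof}

\subsection{A chart of degree four}

From now on the equilibrium is $U$. Thus $q=ie^{-\pi\sqrt3/2}$ and $e_1\approx0.1494068$. The coefficients of $U$ and $\phi$ are listed in Table \ref{tab:U}. We set
\[
L=\partial_x^2+2U,\qquad B=(3-6i)e_1,\qquad\gamma=\tfrac34(2-i),\qquad\sigma_*=\tfrac16(-1+2i),\qquad\rho=|\sigma_*|=\tfrac{\sqrt5}6 .
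\]
We look for an approximate solution of the form $P(\sigma(t))$, where
\begin{equation}\label{eq:model}
\dot\sigma=i\sigma(B+\gamma\sigma),\qquad P(\sigma)=U+\sigma\phi+\sigma^2P_2+\sigma^3P_3+\sigma^4P_4 .
\end{equation}
The parameter $\gamma$ is free, and our choice keeps the $P_m$ small. The residual is
\[
R(\sigma)=P_{xx}+P^2-\sigma(B+\gamma\sigma)P_\sigma .
\]
Its terms of degree at most four vanish when $(mB-L)P_m=G_m$ for $m=2,3,4$, where
\begin{equation}\label{eq:G}
G_2=(\phi-\gamma)\phi,\qquad G_3=(2\phi-2\gamma)P_2,\qquad G_4=(2\phi-3\gamma)P_3+P_2^2 .
\end{equation}
In that case
\begin{equation}\label{eq:R}
R(\sigma)=\sigma^5\big((2\phi-4\gamma)P_4+2P_2P_3\big)+\sigma^6\big(2P_2P_4+P_3^2\big)+2\sigma^7P_3P_4+\sigma^8P_4^2 .
\end{equation}
For $\nu=1$ we have $\|\phi-1\|<1.87$, and therefore
\begin{equation}\label{eq:mult}
\|2\phi-2\gamma\|<5.55,\qquad\|2\phi-3\gamma\|<7.11,\qquad\|2\phi-4\gamma\|<8.74 .
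\end{equation}
Let $\bar P_2,\bar P_3,\bar P_4$ be the cosine polynomials defined by Table \ref{tab:P}.

\begin{lemma}\label{lem:coef}
The equations $(mB-L)P_m=G_m$ have unique even solutions in $A_1$, and $P_m,P_m''\in A_\nu$ for some $\nu>1$. In the norm of $A_1$,
\begin{align*}
\|P_2-\bar P_2\|&<0.003,&\|P_3-\bar P_3\|&<0.031,\\
\|P_2\|&<0.99,&\|P_3\|&<0.51,&\|P_4\|&<0.62 .
\end{align*}
\end{lemma}

\begin{proof}
Put $V=U-[U]_0$. For $\nu=1$, and hence for all $\nu$ near $1$,
\[
\|V\|<0.902,\qquad|[V]_1|\nu<0.787,\qquad\sum_{k\ge2}|[V]_k|\nu^k<0.116 .
\]
Write $mB-L=D_m-2V$ and $T_mv=2D_m^{-1}(Vv)$. The operator $D_m$ multiplies $\cos kx$ by $d_{m,k}=k^2+mB-2[U]_0$, where
\[
d_{2,0}\approx-0.206217-1.792882i,\quad d_{3,0}\approx0.242003-2.689322i,\quad d_{4,0}\approx0.690224-3.585763i .
\]
Thus $|d_{3,k}|>2.7$ and $|d_{4,k}|>3.65$ for all $k$, which gives $\|T_3\|<0.67$ and $\|T_4\|<0.5$.

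For $m=2$ we have $|d_{2,0}|>1.8$, $|d_{2,1}|>1.96$, and $|d_{2,k}|>4.19$ for $k\ge2$. Now
\[
2V\cos jx=\sum_{l\ge1}[V]_l\big(\cos(j+l)x+\cos(j-l)x\big).
\]
So $\|T_2\cos jx\|/\nu^j$ is at most $2\big(\frac{0.787}{1.96}+\frac{0.116}{4.19}\big)$ for $j=0$, and at most $0.902\big(\frac1{4.19}+\frac1{1.8}\big)$ for $j\ge1$. Hence $\|T_2\|<0.86$. The first assertion follows from $P_m=(I-T_m)^{-1}D_m^{-1}G_m$.

Now let $\nu=1$. Define $\bar G_m$ by \eqref{eq:G} with $\bar P_2,\bar P_3$ in place of $P_2,P_3$, and put
\begin{equation}\label{eq:defect}
E_m=D_m^{-1}(2V\bar P_m+\bar G_m)-\bar P_m .
\end{equation}
Multiplying out the cosine series (Tables \ref{tab:G} and \ref{tab:E}) gives $\|E_2\|\le0.0004$, $\|E_3\|\le0.004$ and $\|E_4\|\le0.03$. Since
\[
P_m-\bar P_m=(I-T_m)^{-1}\big(E_m+D_m^{-1}(G_m-\bar G_m)\big),
\]
and $\|\bar P_2\|<0.985$, the bounds \eqref{eq:mult} give in turn
\begin{align*}
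\|P_2-\bar P_2\|&\le0.0004/0.14<0.003,\\
\|P_3-\bar P_3\|&\le(0.004+5.55\cdot0.003/2.7)/0.33<0.031,\\
\|P_4-\bar P_4\|&\le\big(0.03+(7.11\cdot0.031+2\cdot0.003)/3.65\big)/0.5<0.185 .
\end{align*}
It remains to note that $\|\bar P_3\|<0.474$ and $\|\bar P_4\|<0.427$.
\end{proof}

\subsection{Three bounds}

Define $\mu(v)=\|v-[v]_0\|-\im[v]_0$. Lemma \ref{lem:log} with $c=i[v]_0$ shows that
\begin{equation}\label{eq:mu}
w_t=i(w_{xx}+vw+g)\quad\Longrightarrow\quad D^+\|w\|\le\mu(v)\|w\|+\|g\| .
\end{equation}
Note that $\mu(v_1+v_2)\le\mu(v_1)+\|v_2\|$.

\begin{proposition}\label{prop:bounds}
Let $z_0=0.3634+0.3138i$. There is $\nu>1$ such that, in $A_\nu$ and for all $|\sigma|\le\rho$,
\begin{enumerate}
\item[(i)] $\|R(\sigma)\|\le7.2\,|\sigma|^5$;
\item[(ii)] $5\re\big(i(B+\gamma\sigma)\big)-2\mu(P(\sigma))\ge0.9$;
\item[(iii)] $\|P(\sigma_*)-z_0\|\le0.355$.
\end{enumerate}
\end{proposition}

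\begin{proof}
We prove slightly better bounds for $\nu=1$. This suffices by continuity in $\nu$, as in \cite{JLT}, because the coefficients of the polynomials $P$ and $R/\sigma^5$ lie in some $A_\nu$ with $\nu>1$.

(i) By \eqref{eq:R}, \eqref{eq:mult} and Lemma \ref{lem:coef},
\[
\|R(\sigma)/\sigma^5\|\le6.429+1.488\rho+0.633\rho^2+0.385\rho^3<7.1 .
\]

(ii) Put $b_k=[U]_k+\sigma[\phi]_k$. Since $[U]_0$ is real and $[\phi]_0=1$,
\[
5\re\big(i(B+\gamma\sigma)\big)-2\mu(U+\sigma\phi)=30e_1+\re\big((3.75+5.5i)\sigma\big)-2\sum_{k\ge1}|b_k| .
\]
The triangle inequality gives $2\sum_{k\ge3}|b_k|\le0.023+0.117\rho$. The inequality of arithmetic and geometric means gives
\[
2|b_1|+2|b_2|\le\tfrac25+\tfrac52|b_1|^2+\tfrac2{25}+\tfrac{25}2|b_2|^2\le2.162+\re(\beta\sigma)+6.873\rho^2,
\]
where $\beta=5[U]_1^*[\phi]_1+25[U]_2^*[\phi]_2\approx3.8077+5.4452i$. The terms linear in $\sigma$ nearly cancel, as $|3.75+5.5i-\beta|<0.08$. After allowing for $P_2$, $P_3$ and $P_4$, the left side of (ii) is at least
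\[
4.482-2.162-0.023-(0.08+0.117)\rho-6.873\rho^2-2(0.99\rho^2+0.51\rho^3+0.62\rho^4)>0.91 .
\]

(iii) We have $\sigma_*^2=-(3+4i)/36$ and $\sigma_*^3=(11-2i)/216$. To four decimals, the first three coefficients of $Q=U+\sigma_*\phi+\sigma_*^2\bar P_2+\sigma_*^3\bar P_3$ are
\[
0.3634+0.3138i,\qquad-0.1006+0.3001i,\qquad-0.0182-0.0095i .
\]
The moduli of the other coefficients sum to less than $0.0012$. So $\|Q-z_0\|<0.339$, and
\[
\|P(\sigma_*)-z_0\|<0.339+0.003\rho^2+0.031\rho^3+0.62\rho^4<0.354 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:het}}\label{sec:het}

We work with even functions in the space $A_\nu$ of Proposition \ref{prop:bounds}. In Step 1 the residual vanishes to high enough order to outweigh a crude bound on linear growth. This device is familiar from Grenier's work on instability \cite{Gr}.

\paragraph{Step 1. An orbit leaving $U$.}
Let $\sigma(t)$ solve \eqref{eq:model} with $\sigma(0)=\sigma_*$. On the disc $|\sigma|\le\rho$,
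\[
\frac d{dt}\log|\sigma|=\re\big(i(B+\gamma\sigma)\big)\ge6e_1-|\gamma|\rho=6e_1-\tfrac58>\tfrac14 .
\]
Hence $0<|\sigma(t)|\le\rho e^{t/4}$ for $t\le0$. The function $P(\sigma(t))+w(t)$ solves \eqref{eq:quad} exactly when
\begin{equation}\label{eq:w}
w_t=i\big(w_{xx}+2P(\sigma)w+w^2+R(\sigma)\big).
\end{equation}
For $T>0$, let $w^T$ solve \eqref{eq:w} with $w^T(-T)=0$, and put $y=\|w^T\|/|\sigma|^5$. By \eqref{eq:mu} and Proposition \ref{prop:bounds}(i),(ii),
\[
D^+y\le-0.9\,y+\rho^5y^2+7.2 .
\]
Since $9\rho^5<0.065$, the right side is negative at $y=9$. Therefore $w^T$ exists on $[-T,0]$, and there $\|w^T\|\le9|\sigma|^5<0.065$.

For $T'>T$, the difference $w^{T'}-w^T$ satisfies the equation in \eqref{eq:mu} with $v=2P(\sigma)+w^T+w^{T'}$ and $g=0$. So $h=\|w^{T'}-w^T\|/|\sigma|^5$ obeys $D^+h\le(-0.9+0.13)h$ and $h(-T)\le9$. This gives $h(t)\le9e^{-0.77(t+T)}$. As $T\to\infty$, the functions $w^T$ thus converge locally uniformly on $(-\infty,0]$ to a solution of \eqref{eq:w}. We obtain a solution $u_a$ of \eqref{eq:quad} with
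\[
\|u_a(t)-P(\sigma(t))\|\le9|\sigma(t)|^5\qquad(t\le0).
\]
In particular $u_a(t)\to U$ exponentially as $t\to-\infty$.

\paragraph{Step 2. The orbit tends to zero.}
By Step 1 and Proposition \ref{prop:bounds}(iii), $\|u_a(0)-z_0\|<0.355+0.065=0.42$. The angle in Proposition \ref{prop:basin} is
\[
\alpha=\arctan\frac{0.3634}{0.3138}=\frac\pi4+\arctan\frac{0.0496}{0.6772}<0.859,
\]
so $(\re z_0)/\alpha>0.423$. Hence $u_a$ exists for all $t\ge0$, and $\|u_a(t)-i/t\|=O(t^{-2})$.

\paragraph{Step 3. Symmetries.}
Since $q$ is purely imaginary, \eqref{eq:series} gives $U(x+\pi)^*=U(x)$. Therefore $u_b(t,x)=u_a(-t,x+\pi)^*$ is a solution running from $0$ to $U$.

Let $0\le\eta<\eta_0=\log\nu$. The map $v\mapsto v(\cdot+i\eta)$ is an injective bounded algebra homomorphism from $A_\nu$ to $A_{\nu e^{-\eta}}$, and it commutes with $\partial_x$ and $e^{it\triangle}$. It carries $U$, $\phi$, $u_a$ and $u_b$ to an analytic equilibrium, an unstable eigenfunction and two connecting orbits with the same rates. The symmetries \eqref{eq:sym} give the orbits for all images of $U(\cdot+i\eta)$. Under conjugation, $u_a$ and $u_b$ exchange roles.

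Finally, $U(\cdot+i\eta)$ has least period $2\pi$, and its mean square
\[
|[U]_0|^2+\tfrac12\sum_{k\ge1}|[U]_k|^2\cosh2k\eta
\]
increases strictly with $\eta$. So no two of these equilibria are related by \eqref{eq:sym}. \qed

\section{Open questions}\label{sec:open}

\begin{enumerate}
\item Can the connecting orbits of $\widetilde U$ be obtained by hand? For $U$, the bound $2\mu(U)$ on linear growth is about twice the rate $6|e_1|$. For $\widetilde U$ it is nearly ten times that rate, so our argument would need a chart of much higher degree.
\item Every hexagonal lattice with primitive period $2\pi$ gives an equilibrium of \eqref{eq:quad}. Which of these equilibria are joined to zero?
\item What is the largest constant that can replace $c_p$ in Theorem \ref{thm:main}(a)?
\end{enumerate}

\appendix
\section{List of numerical values}\label{app}

Table \ref{tab:U} evaluates \eqref{eq:series} and \eqref{eq:phi}. The entries of Table \ref{tab:P} are exact by definition, and the way they were found plays no part in the proof. Tables \ref{tab:G} and \ref{tab:E} follow from the first two by \eqref{eq:G}, \eqref{eq:defect} and the rule $2\cos jx\cos lx=\cos(j+l)x+\cos(j-l)x$. For example,
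\[
[2V\bar P_2+\bar G_2]_0=\sum_{j\ge1}[U]_j[\bar P_2]_j+[\bar G_2]_0\approx-0.07306-0.37641i,
\qquad
d_{2,0}[\bar P_2]_0\approx-0.07308-0.37635i .
\]
Dividing the difference by $|d_{2,0}|>1.8$ gives the first entry of Table \ref{tab:E}.

\begin{table}[ht]
\centering
\begin{tabular}{c|r|r}
$k$&$[U]_k$&$[\phi]_k$\\\hline
0&$0.551329$&$1$\\
1&$0.786536i$&$-1.180049+0.854485i$\\
2&$-0.104004$&$-0.172019-0.309372i$\\
3&$-0.010269i$&$0.045823-0.024053i$\\
4&$0.000901$&$0.002756+0.005363i$\\
5&$0.000074i$&$-0.000552+0.000281i$\\
6&$-0.000006$&$-0.000026-0.000052i$\\
7&$0.000000i$&$0.000005-0.000002i$
\end{tabular}
\caption{The equilibrium and its eigenfunction. Real and imaginary parts are correct to within $10^{-6}$. In each column the modes $k\ge8$ have total norm below $10^{-6}$ in $A_1$.}\label{tab:U}
\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{c|r|r|r}
$k$&$[\bar P_2]_k$&$[\bar P_3]_k$&$[\bar P_4]_k$\\\hline
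0&$0.2118-0.0164i$&$-0.043+0.043i$&$0.12+0.07i$\\
1&$-0.2476-0.1947i$&$-0.236+0.066i$&$0.18-0.03i$\\
2&$0.2473-0.2425i$&$0.017+0.072i$&$0.07-0.04i$\\
3&$0.0675+0.0636i$&$-0.044+0.052i$&$-0.01i$\\
4&$-0.0105+0.0117i$&$-0.017-0.010i$&$0.01-0.01i$\\
5&$-0.0016-0.0014i$&$0.002-0.004i$&$0$\\
6&$0.0002-0.0002i$&$0.001$&$0$
\end{tabular}
\caption{The approximate coefficients of the chart. All higher modes are zero.}\label{tab:P}
\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{c|r|r|r}
$k$&$[\bar G_2]_k$&$[\bar G_3]_k$&$[\bar G_4]_k$\\\hline
0&$-0.20113-0.20620i$&$0.1583+0.3188i$&$0.309-0.513i$\\
1&$-0.77861-0.24957i$&$-0.0212+0.7840i$&$0.285-0.935i$\\
2&$0.44485-1.22625i$&$0.3492+0.4877i$&$0.161-0.579i$\\
3&$0.50064+0.23657i$&$-0.2440+0.6098i$&$-0.077-0.200i$\\
4&$-0.06883+0.12472i$&$-0.2701-0.0801i$&$0.076-0.198i$\\
5&$-0.02357-0.01425i$&$0.0197-0.0740i$&$0.093+0.017i$\\
6&$0.00238-0.00372i$&$0.0154+0.0040i$&$-0.002+0.030i$\\
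7&$0.00052+0.00034i$&$-0.0006+0.0027i$&$-0.007+0.001i$
\end{tabular}
\caption{The first modes of the products \eqref{eq:G}, to within one unit in the last place.}\label{tab:G}
\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{c|cccccccc|c}
$k$&0&1&2&3&4&5&6&all $k\ge7$&total\\\hline
$10^5\,|[E_2]_k|$&5&4&7&6&6&2&5&4&39\\
$10^4\,|[E_3]_k|$&2&4&7&7&5&7&6&2&40\\
$10^3\,|[E_4]_k|$&5&4&5&5&4&5&1&1&30
\end{tabular}
\caption{Upper bounds for the defects \eqref{eq:defect}.}\label{tab:E}
\end{table}

\clearpage
\end{document}
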